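\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}

\title{Threshold shift and echoes at the onset of synchronization in sparse Kuramoto networks with mixed interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Globally coupled Kuramoto oscillators with standard Lorentzian frequencies leave the incoherent state at pairwise coupling $K_1=2$, whether or not triadic interactions are present. Simulations on Erd\H os--R\'enyi networks find a larger value, although degree-based mean-field theory predicts a smaller one. Here, we prove an amplitude equation for the noiseless system at large mean degree $d$. It holds up to times $d^{1-\varepsilon}$, uniformly for all sufficiently large system sizes. On these time scales, small perturbations of incoherence start to grow at $K_1=2+4/(3d)+o(1/d)$, and the unstable branch is displaced by the same amount. The equation also contains a cubic memory term, caused by echoes between neighbours, which has no counterpart in the Ott--Antonsen reduction. For any triadic coupling, this term reverses the growth of the order parameter when $K_1-2$ is of order $d^{-\beta}$ with $2/3<\beta<1$.
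\end{abstract}

\section{Introduction}
Populations of oscillators with different natural frequencies develop a common rhythm when they interact strongly enough. The Kuramoto model~\cite{Kur} is the standard description of this transition, and under global coupling its order parameter obeys the closed equation of Ott and Antonsen~\cite{OA}. Triadic interactions can make the transition abrupt and hysteretic, but they do not move the point at which incoherence loses stability~\cite{SA}. For standard Lorentzian frequencies, this point is $K_1=2$.

Recently, Sharma et al.~\cite{Sha} simulated a system in which the triadic coupling is global and the pairwise coupling runs along an Erd\H os--R\'enyi (ER) graph of mean degree $d$. They found that large networks synchronize only above $K_1=2$. They also found that, near this value, the unstable branch lies above its all-to-all position and approaches it as $d$ grows. Their evidence is numerical, and it leaves open the size and origin of both effects.

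Existing theories do not settle these questions. The degree-based mean-field threshold~\cite{Ich} is $2d/(d+1)$, which lies on the wrong side of~2, and a similar discrepancy is known for Gaussian frequencies~\cite{HUP,JKO}. Restrepo, Ott and Hunt argued, by treating the fluctuations of the local field as noise, that small degrees raise the threshold~\cite{ROH}, and their time-averaged approximation has been extended to higher-order interactions~\cite{KR}. Rigorous continuum limits require diverging degrees and give only the leading order~\cite{CM,Med}. At fixed degree there are exact descriptions by processes on trees~\cite{ORS,MP}, but they are implicit. Pair correlations have been treated by formal expansion on the complete graph~\cite{BC}.

Here, we derive and prove an explicit equation for the order parameter of the model of Ref.~\cite{Sha} near onset. It quantifies both observations for large $d$ and times shorter than $d$. It also shows that a nonlinear effect of sparseness acts over a much wider range of couplings than the shift of the threshold. To our knowledge, neither correction has been obtained before.

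\section{Results}
\subsection{The model}
Let $A$ be the adjacency matrix of an ER graph with $N$ nodes, connection probability $p$ and mean degree $d=p(N-1)$. The phases obey
\begin{equation}\label{model}
\dot\theta_i=\omega_i+\frac{K_1}{d}\sum_jA_{ij}\sin(\theta_j-\theta_i)+\frac{K_2}{N^2}\sum_{j,l}\sin(2\theta_j-\theta_l-\theta_i)\:.
\end{equation}
We write $x_i=\e^{\ii\theta_i}$, $z_q=N^{-1}\sum_ix_i^q$ and $r_1=|z_1|$. The frequencies are standard Lorentzian, and the initial phases follow the Poisson kernel with coherence $r_0$. Thus,
\begin{equation}\label{laws}
\E\,\e^{\ii\xi\omega_i}=\e^{-|\xi|}\:,\qquad \E\,x_i(0)^q=r_0^{|q|}\:.
\end{equation}
All frequencies, initial phases and edges are independent. For comparison, the infinite globally coupled system satisfies~\cite{OA,SA}
\begin{equation}\label{OA}
\dot r_1=-r_1+\frac{K_1}{2}(r_1-r_1^3)+\frac{K_2}{2}(r_1^3-r_1^5)\:.
\end{equation}

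\subsection{Characterization of the onset of synchronization}
On the network, Eq.~\eqref{OA} is replaced near onset by
\begin{equation}\label{amp}
\dot Z=\Big(\frac{K_1}{2}-1-\frac{2}{3d}\Big)Z+\frac{K_2-2}{2}|Z|^2Z-\frac{2}{d^2}\,\cE[Z]\:,\qquad Z(0)=r_0\:,
\end{equation}
where
\begin{equation}\label{echo}
\cE[Z](t)=\iint_{\substack{0<v<u\\ 2u+v<t}}(u-v)^2\,Z(t-u)\,Z(t-u-v)\,\overline{Z(t-2u-v)}\,du\,dv\:.
\end{equation}
Over an observation time $T$, the rates in Eq.~\eqref{amp} are at most of order
\[
\mu=|K_1-2|+\frac1d+r_0^2+\frac{r_0^2T^4}{d^2}\:.
\]

\begin{theorem}\label{main}
Fix $K_2\in\mathbb R$, $0<\varepsilon<1/2$ and $\Lambda\ge1$. There is a constant $C$ for which the following holds whenever $d\ge C$ and $N\ge d^C$. Suppose that
\[
d^{\varepsilon}\le T\le d^{1-\varepsilon}\:,\qquad d^{-\Lambda}\le r_0\le d^{-\varepsilon}/T\:,\qquad \mu T\le\Lambda\:,
\]
and that the solution of Eq.~\eqref{amp} satisfies $|Z|\le\Lambda r_0$ on $[0,T]$. Then, with probability at least $1-1/d$,
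\[
\sup_{t\le T}|z_1(t)-Z(t)|\le C\,d^{-\varepsilon}\,\mu T r_0\:.
\]
\end{theorem}

The error is smaller by a power of $d$ than the scale $\mu Tr_0$ on which $Z$ changes. There is no upper bound on $N$, so the theorem includes $N\to\infty$ at fixed degree. We first draw its consequences, and then prove it in Sections~\ref{reduction} and~\ref{estimation}. In the corollaries, $d\to\infty$ with $N\ge d^C$, and the conclusions hold with probability at least $1-1/d$.

\subsection{Location of the transition point and of the unstable branch}
\begin{corollary}\label{shift}
Fix $\alpha\in\mathbb R$, and let $K_1=2+\alpha/d$ and $T=d^\gamma$.

(a) If $0<\gamma<1$ and $r_0=d^{-b}$ for a fixed $b\ge3/2$, then
\[
\frac{r_1(T)}{r_0}=1+\frac{T}{2d}\Big[\alpha-\frac43+o(1)\Big]\:.
\]

(b) If $0<\gamma<1/2$ and $r_0=\rho/\sqrt d$ for a fixed $\rho>0$, then
\[
\frac{r_1(T)}{r_0}=1+\frac{T}{2d}\Big[\alpha-\frac43+(K_2-2)\rho^2+o(1)\Big]\:.
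\]
\end{corollary}
\begin{proof}
In both cases $\mu=O(1/d)$ and $r_0^2T^4/d^2=o(1/d)$. Hence $Z=r_0(1+O(T/d))$ on $[0,T]$, and the memory term is $o(r_0/d)$. Integrating Eq.~\eqref{amp} gives the formulas with $Z(T)$ in place of $r_1(T)$. Theorem~\ref{main} applies for small $\varepsilon$, with error $o(r_0T/d)$.
\end{proof}

On these time scales, the growth rate of small perturbations therefore changes sign at
\begin{equation}\label{Kc}
K_c=2+\frac{4}{3d}+o(1/d)\:,
\end{equation}
independently of $K_2$. For $K_2>2$ and $\alpha<4/3$, the initial coherence that separates decay from growth is
\begin{equation}\label{ru}
r_u=\sqrt{\frac{K_c-K_1}{K_2-2}}\,\big(1+o(1)\big)\:.
\end{equation}
At $K_1=2$, where the unstable branch of Eq.~\eqref{OA} reaches zero, this gives $r_u\sim2/\sqrt{3(K_2-2)d}$. The direction of both shifts, and the decrease of $r_u$ with $d$, agree with Ref.~\cite{Sha}.

\subsection{Effects of the memory term}
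For an amplitude that has grown like $\e^{\lambda t}$ for a long time, Eq.~\eqref{echo} gives $\cE[Z]\simeq Z^3/(192\lambda^4)$. The memory term then acts as a cubic coefficient $-1/(96d^2\lambda^4)$, which outweighs any fixed $K_2$ when $\lambda\ll d^{-1/2}$. Its effect on the dynamics is of relative order one.

\begin{corollary}\label{collapse}
Fix $K_2\in\mathbb R$, $2/3<\beta<1$, $\rho>0$ and $0<\zeta<1$. Let $\lambda=d^{-\beta}$, $K_1=2+2\lambda$ and $r_0=\rho\,d\lambda^{5/2}$. There is a number $\tau_0>0$, depending only on $\rho$ and $\zeta$, such that for all large $d$
\[
r_1(\tau_0/\lambda)<\zeta r_0\:.
\]
The solution of Eq.~\eqref{OA} with the same parameters equals $r_0\e^{\tau_0}(1+o(1))$ at that time.
\end{corollary}
\begin{proof}
Let $\cA$ be the solution of $\cA'=\cA-2\cE[\cA]$ with $\cA(0)=\rho$. It is real, and it exists as long as it stays bounded. Suppose that $\cA\ge\zeta\rho$ throughout. Then $\cA'\le\cA$, so the solution is global and $\cA(\tau-s)\ge\e^{-s}\cA(\tau)$. Restricting the integral in Eq.~\eqref{echo} to $2u+v<1$ gives $\cE[\cA]\ge c\cA^3$ for $\tau\ge1$ and some $c>0$, so $\cA$ is bounded. The full integral gives $\cE[\cA]\ge(\zeta\rho)^3\tau^4/288$. Hence $\cA'\to-\infty$, a contradiction. By continuity, $|\cA(\tau_0)|<\zeta\rho$ for some $\tau_0$.

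Now measure time in units of $1/\lambda$ and $Z$ in units of $d\lambda^{5/2}$. Equation~\eqref{amp} becomes the equation for $\cA$, with two extra terms whose coefficients are $O(1/(d\lambda))$ and $O(d^2\lambda^4)$. Both tend to zero, so the rescaled $Z$ converges to $\cA$ uniformly on $[0,\tau_0]$. With $T=\tau_0/\lambda$ we have $r_0T=O(d^{1-3\beta/2})$ and $\mu T=O(1)$, and Theorem~\ref{main} gives $z_1=Z+o(r_0)$. The statement on Eq.~\eqref{OA} follows from $r_0^2=o(\lambda)$.
\end{proof}

Thus, coherence can collapse at couplings that exceed~2 by almost $d^{-2/3}$, far more than the shift in Eq.~\eqref{Kc}. The proof of the theorem shows that the cause is an echo, in which the mean field rephases a correlation between two neighbours that had been dephased by their frequencies. Echoes induced by external pulses are known in globally coupled oscillators~\cite{OPAG}, and so are singular cubic coefficients when the coupling has higher harmonics~\cite{Cra}. Equations with the same pattern of delays as Eq.~\eqref{echo}, but other kernels, describe critical layers in shear flows~\cite{Hic} and kinetic instabilities in plasmas~\cite{BBP}.

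\subsection{Reduction to tree diagrams}\label{reduction}
From now on we assume the hypotheses of Theorem~\ref{main}, and set $r=r_0$, $\kappa=K_1/d$ and $\delta=d^{-\varepsilon}$. Each of $1/T$, $T/d$ and $rT$ is at most $\delta$. Constants $C$, and those implied by $O(\cdot)$, do not depend on $d$, $N$, $T$, $r$ or $K_1$. We take $d$ large, and $N$ larger than a sufficiently high power of $d$.

Let $B_{ij}=A_{ij}-p$ for $i\ne j$, let $B_{ii}=0$, and put
\[
h=\frac{N}{N-1}K_1z_1+K_2z_2\bar z_1\:,\qquad H_i=h+\kappa\sum_jB_{ij}x_j\:.
\]
With the notation $H^{+}=H$ and $H^-=\bar H$, Eq.~\eqref{model} becomes
\begin{equation}\label{power}
\frac{d}{dt}x_i^q=\ii q\omega_ix_i^q+\sum_{\sigma=\pm1}\frac{\sigma q}{2}H_i^\sigma x_i^{q-\sigma}\:.
\end{equation}
By Chebyshev's inequality, we may assume that $|z_1(0)|<2r$. Let $t_*$ be the smaller of $T$ and the first time at which $|z_1|=2\Lambda r$. Then $|h|\le Cr$ on $[0,t_*]$.

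Iterating Eq.~\eqref{power} produces the following objects. Start at time $t$ from one vertex, the root, carrying an integer charge $q$, and perform steps at times $t>s_1>s_2>\dots>0$. Each step acts on a vertex $v$ with a sign $\sigma$. It has coefficient $\sigma q_v/2$, where $q_v$ is the current charge, and it lowers that charge by $\sigma$. A \emph{field step} does nothing else. An \emph{edge step} passes the charge $\sigma$ to a \emph{receiver}, which is either a new vertex attached to $v$ or an existing neighbour of $v$. We discard sequences with a zero coefficient.

We call such a sequence a \emph{history} if every receiver is new, and a \emph{diagram} if every edge is used at least twice. In either case, let $c$ be the product of the coefficients, and let $n$, $m$ and $f$ be the numbers of edge steps, edges and field steps. Let $\ell$ be the sum of the moduli of the final charges. Finally, let $\xi_v$ be the integral of the charge of $v$ over $[0,t]$, and put $\Xi=\sum_v|\xi_v|$. The \emph{value} of a diagram is
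\begin{equation}\label{value}
c\,\kappa^nd^mr^\ell\int_{t>s_1>\dots>s_{n+f}>0}\e^{-\Xi}\prod_{\text{field steps}}h^\sigma(s_a)\,ds\:.
\end{equation}

\begin{proposition}\label{trees}
For every $P\ge1$ there is an $M\ge\max(6,P/\varepsilon)$ such that the following holds with probability at least $1-Cd^{-2}$. For $q=1,2$ and all $t\le t_*$, $z_q(t)$ differs by $O(d^{-P})$ from the sum of the values of the diagrams with root charge $q$ and at most $M$ steps.
\end{proposition}

The proof uses a truncated Duhamel expansion and its resolvent form, as in the work of Erd\H os and Yau~\cite{EY}, and removes atypical nodes by a closure argument familiar from graph colouring~\cite{Luc}. We also need the following case of a theorem of Le, Levina and Vershynin~\cite{LLV}. Let a graph on $n_*$ nodes have adjacency matrix $A$ and independent edges, whose largest probability is $d_*/n_*$. With probability at least $1-1/n_*$, deleting the edges incident to any set of at most $10n_*/d_*$ nodes leaves an adjacency matrix $A'$ with
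\begin{equation}\label{llv}
\|A'-\E A\|\le C(\sqrt{d_*}+\sqrt{d'})\:,
\end{equation}
where $d'$ is the largest remaining degree.

\begin{proof}
\emph{Step 1: properties of the network.}
Let $Q\ge7$ be a constant to be chosen, and put $W=d^{Q+2}$ and $D=d/T\ge1/\delta$. The \emph{bins} are the intervals $[l/T,(l+1)/T)$, $l\in\mathbb Z$, contained in $[-W,W]$. A node belongs to the bin that contains its frequency. With probability at least $1-Cd^{-2}$, the following statements hold.
\begin{enumerate}
\item[(i)] The numbers $N_I$ of nodes in the bins $I$ satisfy $N_I\le N/T$ and $\sum_I\sqrt{N_I}\le C\sqrt{NT}\log d$.
\item[(ii)] Outside a set $\Omega_0$ of at most $d^{-Q}N$ nodes, every node $i$ lies in a bin, has at most $2d$ neighbours, and has at most $2D$ neighbours in each bin. Moreover, $|\sum_{j:\,\omega_j\in J}B_{ij}x_j(0)|\le D^{2/3}$ for every subinterval $J$ of a bin.
\item[(iii)] The block of $B$ between any two bins, with the nodes of $\Omega_0$ removed, has norm at most $C\sqrt D$.
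\item[(iv)] Every nonempty set of $s\le d^{-6}N$ nodes spans fewer than $3s/2$ edges.
\end{enumerate}
Indeed, Chernoff's bound gives $N_I\le2N\,\mathbb P(\omega\in I)$ for all bins, which implies~(i). A node lies in no bin with probability at most $C/W$. Given the frequencies and initial phases, it violates one of the other conditions in~(ii) with probability at most $CWT\exp(-D^{1/3}/C)$, by Bernstein's maximal inequality with the summands ordered by frequency. Markov's inequality then gives~(ii). For~(iii), pad the graph induced on two bins with isolated nodes up to $n_*=\lceil2N/T\rceil$, and delete the edges at $\Omega_0$. Equation~\eqref{llv} applies with $d_*\le3D$ and $d'\le4D$, and there are only $O(W^2T^2)$ pairs of bins. Finally, a union bound shows that (iv) fails with probability at most
\[
\sum_{4\le s\le d^{-6}N}\big[(\e N/s)(\e sp/3)^{3/2}\big]^s\le Cd^{-6}\:.
\]

The \emph{closure} of a set $S$ is obtained by repeatedly adding a node with at least three neighbours in the current set. If $2|S|\le d^{-6}N$, the closure has at most $2|S|$ nodes. Otherwise, the set reached after $|S|$ additions would span at least $3|S|$ edges, against~(iv).

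Put $y_i(s)=\e^{-\ii\omega_is}x_i(s)$ and $\eta=\delta^{1/4}$. For $t\le t_*$, we call a set $\Omega\supseteq\Omega_0$ \emph{admissible up to $t$} if it equals its closure, has at most $4d^{-Q}N$ nodes, and
\[
|y_i(s)-y_i(0)|\le\eta\qquad\text{for all } i\notin\Omega,\ s\le t\:.
\]
For $i\notin\Omega$ we then have $\sum_{j\in\Omega}|B_{ij}|\le3$. Therefore, the field $h_i=h+\kappa\sum_{j\in\Omega}B_{ij}x_j$ satisfies $|h_i|\le C\delta/T$. Also, $|H_i|\le C$ for $i\notin\Omega_0$.

\emph{Step 2: expansion.}
Let $\Omega$ be admissible up to $t$, and write $H_i=h_i+\kappa\sum_{j\notin\Omega}B_{ij}x_j$. Integrating Eq.~\eqref{power} repeatedly, with the product rule, expresses $x_i(t)^q$ for $i\notin\Omega$ as a remainder $R_i(t)$ plus the sum, over histories with at most $M$ steps, of
\begin{equation}\label{hist}
c\int ds\sum_{(i_v)}\ \prod_{\text{field steps}}h^\sigma_{i_v}(s_a)\prod_{\text{edges }vw}\kappa B_{i_vi_w}\prod_v\e^{\ii\xi_v\omega_{i_v}}y_{i_v}(0)^{q_v}\:.
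\end{equation}
Here the $q_v$ are the final charges, and the root has label $i$. The other labels range over the complement of $\Omega$ and may coincide. The remainder is the sum of the same expressions over histories with $M+1$ steps that end with a field step, with $H_{i_v}$ in place of $h_{i_v}$ at that step and $y(s_{M+1})$ in place of $y(0)$.

Fix a history, the times of its field steps, and a bin $I$ for the root. Let $\Phi$ be the integral of $\exp(\ii\sum_v\xi_v\omega_v)$ over the times of the edge steps, viewed as a function of free variables $\omega_v$ lying in bins. We claim that
\begin{equation}\label{product}
\Phi=\int\prod_v\mathbf 1_{J_v}(\omega_v)\,d\nu\:,\qquad\|\nu\|\le C(T\log^2d)^m\:,
\end{equation}
where $\nu$ is a complex measure on families $(J_v)$ of subintervals of bins.

To see this, note that the field steps cut $[0,t]$ into segments, over which $\Phi$ factorizes. Consider a segment of length $u$ with $b$ edge steps, and let $E_a=\sum_vq_v\omega_v$ be formed with the charges after $a$ of them. The segment contributes $\e^{\ii E_0u}$ if $b=0$. Otherwise, by Laplace inversion, it contributes
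\[
\frac{\e^{u/T}}{2\pi}\int_{\mathbb R}\e^{\ii\alpha u}\prod_{a=0}^b\frac{1}{T^{-1}+\ii(\alpha-E_a)}\,d\alpha\:.
\]
On a product of bins, the modulus of each denominator varies by a bounded factor, and each derivative in $\omega_v$ costs a factor $CT$. Apply the fundamental theorem of calculus in every variable, starting from the lower corner. Since bins have width $1/T$, this represents $\Phi$ there in the form~\eqref{product}, with mass at most $C$ times the product of the $\alpha$-integrals of the moduli.

Now sum over the bins of the vertices, in reverse order of creation. The vertex created at the $a$th step of a segment enters $E_a$ with coefficient $\pm1$, and it enters no preceding denominator. Its bin sum is thus at most $CT\log d\,\min(1,W/|\alpha|)$. Once the vertices of a segment have been summed, the $\alpha$-integral against the factor with $a=0$ costs $C\log d$. This proves Eq.~\eqref{product}.

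\emph{Step 3: the remainder.}
Take $M=L^2+L$ for a positive integer $L$. We show that
\begin{equation}\label{rem}
\frac1N\sum_{i\notin\Omega}|R_i(t)|\le d\,\eta^L\:.
\end{equation}
Consider one term of the remainder, with $f$ field steps besides the last. Since $\kappa T=K_1/D$, Eq.~\eqref{product} bounds it, for $i$ in the bin $I$, by $CT\delta^f(\log d)^{2m}$ times an average of quantities $|U_i|$, where
\[
U_i=\sum_{(i_v)}\ \prod_{\text{edges }vw}\frac{B_{i_vi_w}}{D}\prod_v\varphi_v(i_v)\:.
\]
The average is the same for all $i$ in $I$. Each function $\varphi_v$ is bounded by $C$ and supported on the nodes of one bin outside $\Omega$.

Sum over the labels from the leaves inwards. By (i) and~(ii), every edge costs at most a constant. A leaf $v$ on which no field step acts has $\varphi_v(j)=\mathbf 1_J(\omega_j)y_j(s_{M+1})^{\pm1}$ for $j\notin\Omega$. By (ii) and admissibility, its sum is at most $D^{-1/3}+3/D+C\eta\le C\eta$. At most $f+1$ leaves are not of this kind. Hence $\delta^f|U_i|\le C\eta^L$ if $f\ge L$, or if there are more than $L$ leaves.

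In the remaining case, the tree has more than $L^2$ edges and at most $L$ leaves, so it contains a path of $L$ edges starting at the root. Absorb all other branches into the bounded functions on this path, and apply (iii) to each of its edges. By the Cauchy--Schwarz inequality,
\[
\sum_{i\text{ in }I}|U_i|\le C\sqrt{N_I}\,D^{-L/2}\sqrt{N/T}\:.
\]
By~(i), the sum over $I$ is at most $CN\eta^L\log d$. Since $CT(\log d)^C\le d$, Eq.~\eqref{rem} follows.

The same summation from the leaves applies to the terms~\eqref{hist}. Each of them, except the one without steps, contains a field step or a leaf whose sum is at most $CD^{-1/3}$. Their total is thus at most $C\delta^{1/3}(\log d)^C\le\eta/4$. For $q=1$, this gives
\begin{equation}\label{improve}
|y_i(t)-y_i(0)|\le\eta/4+|R_i(t)|\qquad(i\notin\Omega)\:.
\end{equation}

\emph{Step 4: construction of an admissible set.}
Outside $\Omega_0$ we have $|\dot y_i|\le|H_i|\le C$. We can therefore divide $[0,t_*]$ into at most $d^2$ intervals, on each of which these $y_i$ vary by at most $\eta/2$. The closure of $\Omega_0$ is admissible up to the end of the first interval.

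Suppose that $\Omega$ is admissible up to a division point $t$. Apply Eq.~\eqref{rem} with $L$ so large that $4d\eta^{L-1}\le d^{-Q-2}$. Then at most $d^{-Q-2}N$ nodes have $|R_i(t)|>\eta/4$. Add them to $\Omega$ and take the closure. The new set is the closure of at most $2d^{-Q}N$ nodes in all, so it has at most $4d^{-Q}N$ nodes. By Eq.~\eqref{improve}, it is admissible up to the next division point. By induction, there is a set $\Omega$ that is admissible up to $t_*$.

\emph{Step 5: averaging.}
Use this set with a new value of $L$, chosen so that $d\eta^L\le d^{-P}$. The corresponding $M=L^2+L$ does not depend on $Q$. Let $Y_j$ be the sum of $\prod\kappa|B_{i_vi_w}|$ over all trees with at most $M+2$ vertices, and over all labellings in which some vertex has label $j$. Expand $Y_j^2$ and group the terms by the pattern of coincidences among their labels. A pattern with $b$ distinct labels has at least $b-1$ distinct edges, each contributing at most $\E\,\kappa|B_{12}|\le C/N$. Hence $\E Y_j^2\le C$, and $\sum_jY_j^2\le d^2N$ with probability at least $1-Cd^{-2}$.

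Average Eq.~\eqref{hist} over $i$, replace every $h_{i_v}$ by $h$, and allow labels in $\Omega$. The error is at most
\[
CT^MN^{-1}\sum_{j\in\Omega}Y_j\le Cd^{M+1-Q/2}\:.
\]
We now fix $Q$ so that this is $O(d^{-P})$. The nodes of $\Omega$ also contribute $O(d^{-P})$ to $z_q$. Each history is now a time integral of a product of factors $h^\sigma$ against
\[
S(\xi)=\frac1N\sum_{(i_v)}\ \prod_{\text{edges }vw}\kappa B_{i_vi_w}\prod_v\e^{\ii\xi_v\omega_{i_v}}x_{i_v}(0)^{q_v}\:.
\]

Terms with disjoint sets of labels are independent, so the bound on $\E Y_j^2$ gives $\operatorname{Var}S(\xi)\le C/N$. If $|\xi-\xi'|\le\chi$, then
\[
|S(\xi)-S(\xi')|\le CN^{-1}\sum_jY_j\min(1,\chi|\omega_j|)\:,
\]
and the right-hand side has mean at most $C\sqrt\chi$. Take $\chi=d^{-2(P+M+2)}$, and apply Markov's inequality to this bound and Chebyshev's inequality on a grid of mesh $\chi$. With probability at least $1-Cd^{-2}$, we obtain $S-\E S=O(d^{-P-M})$ uniformly for $|\xi|\le CT$. Hence we may replace $S$ by $\E S$.

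In $\E S$, a pattern vanishes if it has a loop or an edge used only once. A pattern with a cycle contributes $O(1/N)$, by the count above. The others are trees in which every edge is used at least twice. Identifying vertices with equal labels adds their charges. Since the coefficient of a step is linear in the charge, the histories with a given image add up to the coefficient of a diagram. Finally, $\E B_{12}^b=p(1+O(p))$ for $b\ge2$, and Eq.~\eqref{laws} gives the factor $r^\ell\e^{-\Xi}$. This yields the value~\eqref{value}, up to a relative error $O(d/N)$.
\end{proof}

\subsection{Estimation of the diagrams}\label{estimation}
We call an affine function of the step times \emph{pinned} if it is $O(\Xi)$ on the domain of integration. If there are $b$ pinned functions with independent linear parts, a change of variables gives $\int\e^{-\Xi}ds\le CT^{n+f-b}$.

The functions $\xi_v$ are pinned, and the coefficient of $s_a$ in $\xi_v$ is the change of $q_v$ at step $a$. The coefficients of the edge steps therefore span the vectors with zero sum, and any field step raises the rank from $m$ to $m+1$. Put $g=n-m$, and note that $g\ge m$. For $f\ge1$ we obtain
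\begin{equation}\label{count}
|\text{value}|\le C\,r^{f+\ell}\,T^{f-1}(T/d)^g\:.
\end{equation}
We call a diagram \emph{subleading} if it has at least $m+2$ independent pinned functions. Its bound is then smaller by a factor $T$.

On a single edge, we write the charges as $(q_1,q_2)$, with the root first, and we denote edge steps by $\to$ and field steps by $\Rightarrow$. We merge the two edge steps that lead to $(q_1-\sigma,q_2+\sigma)$, whose coefficients add up to $\sigma(q_1-q_2)/2$.

\begin{lemma}\label{pin}
A diagram with root charge~$1$ and $\ell=0$ is subleading in each of the following cases:

(a) $f=1$ and $m\ge1$;

(b) $f\ge3$ and every edge is used exactly twice;

(c) $f=3$, $m=1$ and $n=3$, except for the echo diagram
\begin{equation}\label{path}
(1,0)\to(0,1)\to(-1,2)\Rightarrow(-1,1)\Rightarrow(-1,0)\to(0,-1)\Rightarrow(0,0)\:.
\end{equation}
\end{lemma}

\begin{proof}
(a) If the field step occurs at time $s$, then $\sum_v\xi_v=t-s$. The first step is an edge step, and $0\le t-s_1\le t-s$, so $t-s_1$ is pinned. It is independent of the $\xi_v$, because in any combination of them the times of all uses of one edge have coefficients of equal modulus.

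(b) We use induction on $m$. Count the initial charge as a reception by the root. The $m+1$ vertices then share $2m+1$ receptions, so some vertex $v$ receives only when it is created. Every other step involving $v$ acts on $v$, which requires $q_v\ne0$. Hence $q_v$ is nonzero and keeps its sign until the last such step. The time elapsed between the creation of $v$ and any step in this period is therefore pinned.

Let $v$ have degree $b$ and carry $f_v$ field steps. We have found $2b+f_v-1$ independent pinned functions of the times of the steps involving $v$, and one more if $v$ is the root. Removing $v$ leaves $b$ components. If $b'$ of them contain a field step, the $\xi_w$ with $w\ne v$ have rank $m-b+b'$ in the remaining times. The total is at least $m+b+f_v+b'-1$, and one more for the root. Since $f\ge3$, this is at least $m+2$ unless $v$ is a leaf other than the root and $f_v=0$. In particular, the case $m=0$ is settled.

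In the exceptional case, $v$ takes part in two steps, at times $s>s'$, and the second undoes the first. After adding $\xi_v$ to the function $\xi_w$ of its parent, the $m$ functions $\xi_w$ with $w\ne v$ are independent and do not involve $s$ or $s'$. If another step occurs at a time $s''\in(s',s)$, then $s-s'$ and $s-s''$ bring the total to $m+2$. Otherwise, deleting the two steps leaves a diagram of the same kind with $m-1$ edges, whose integrated charges are these $m$ functions. By induction it has $m+1$ independent pinned functions, and $s-s'$ is one more.

(c) Use as coordinates the lengths $\tau_1,\dots,\tau_6$ of the intervals that precede the six steps. On each of them $(q_1,q_2)\ne(0,0)$. Each of $q_1$, $q_2$ and $q_1+q_2$ changes at least three times, so it is nonzero on at least two intervals. Suppose that one of the three does not take both signs. Then the lengths of the intervals on which it is nonzero are pinned. Either these are all six intervals, or one of $\xi_1$ and $\xi_2$ supplies a further independent function. In both cases, the diagram is subleading.

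It remains to find the diagrams in which all three quantities take both signs. The field steps must then take $q_1+q_2$ through the values $1,0,-1,0$, and the first of them leads to a state $(b,-b)$ with $b\ne0$. Recall that a field step cannot change a zero charge.

If $b<0$, the first field step starts from $q_2\ge2$. This takes at least two edge steps, and $q_2$ cannot yet have been negative. It can then become negative only through the edge step $(-1,0)\to(0,-1)$. This forces the sequence~\eqref{path}.

If $b>0$, the first field step starts from $q_1\ge2$, which takes at least one edge step. If $q_2$ has already been positive, all three edge steps are spent and $q_1$ is never negative. Otherwise, $q_2$ can become positive only through $(-1,0)\to(-2,1)$, after another edge step has made $q_1$ negative. Only one field step then remains, and it cannot reach $(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
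Apply Proposition~\ref{trees} with $P=\Lambda+2$, so that $d^{-P}\le\delta r/d$, and let $t\le t_*$. Define $a$ by
\begin{equation}\label{ric}
\dot a=-a+\tfrac12(h-\bar ha^2)\:,\qquad a(0)=r\:.
\end{equation}
Then $|a|\le Cr$. The diagrams without edges are the terms of the Duhamel expansion of $a^q$, so they add up to $a^q+O(\delta^M)$. All other diagrams have $g\ge1$.

For $z_2$, the diagrams with $g\ge1$ and $f\ge1$ are $O(\delta/d)$ by Eq.~\eqref{count}. Those with $f=0$ have $\ell\ge2$ and $\Xi\ge2t$, so they are $O(r^2/d)$. Hence
\begin{equation}\label{z2}
z_2=a^2+O(\delta/d)\:.
\end{equation}

For $z_1$, the diagrams with $g\ge1$ fall into four classes.
\begin{itemize}
\item If $f=0$, then $\ell\ge1$ and $\Xi\ge t$, so the value is $O(r\e^{-t/2}/d)$.
\item If $f\ge1$ and $\ell\ge1$, then Eq.~\eqref{count} gives $O(\delta r/d)$.
\item If $\ell=0$ and the diagram is subleading, its value is at most $C(r/d)(rT)^{f-1}(T/d)^{g-1}$. This is $O(\delta r/d)$ unless $f=g=1$.
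\item If $\ell=0$ and the diagram is not subleading, then $f$ is odd, and Lemma~\ref{pin} shows that $f\ge3$ and that some edge is used at least three times. Thus $g\ge2$, and the value is at most $C(r^3T^4/d^2)(rT)^{f-3}(T/d)^{g-2}$. This is $O(\delta\mu r)$ unless $f=3$ and $g=2$, which leaves only the echo diagram.
\end{itemize}
Let $F_1=O(r/d)$ be the sum of the diagrams with $\ell=0$ and $f=g=1$, and let $F_3=O(r^3T^4/d^2)$ be the value of the echo diagram. We have shown that
\begin{equation}\label{z1}
z_1=a+F_1+F_3+O(\Delta)\:,\qquad \Delta(t)=\delta\mu r+\frac rd\,\e^{-t/2}\:.
\end{equation}
In particular, $z_1=a+O(\mu r)$. It follows that $h=2a+O(\mu r)$ and, by Eq.~\eqref{ric}, that $\dot a=O(\mu r)$. Therefore,
\begin{equation}\label{slow}
h(s)=2a(s')+O\big(\mu r(1+|s-s'|)\big)\qquad(s,s'\le t_*)\:,
\end{equation}
where $\mu\le\Lambda/T\le\Lambda\delta$.

Three sequences contribute to $F_1$. In terms of the interval lengths, they are
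\[
\begin{array}{lll}
(1,0)\to(0,1)\to(1,0)\Rightarrow(0,0)\:, & c=\tfrac18\:, & \Xi=\tau_1+\tau_2+\tau_3\:,\\[3pt]
(1,0)\to(2,-1)\to(1,0)\Rightarrow(0,0)\:, & c=-\tfrac38\:, & \Xi=\tau_1+3\tau_2+\tau_3\:,\\[3pt]
(1,0)\to(2,-1)\Rightarrow(1,-1)\to(0,0)\:, & c=-\tfrac12\:, & \Xi=\tau_1+3\tau_2+2\tau_3\:.
\end{array}
\]
Replacing $h$ by $2a(t)$ and $\kappa$ by $2/d$, and extending the integrals to infinity, costs $O(\Delta)$. Hence
\begin{equation}\label{F1}
F_1=\frac{8a}{d}\Big(\frac18-\frac18-\frac1{12}\Big)+O(\Delta)=-\frac{2a}{3d}+O(\Delta)\:.
\end{equation}

The echo diagram has $c=\frac12\cdot(-\frac12)\cdot1\cdot\frac12\cdot\frac12\cdot\frac12=-\frac1{32}$. Its field steps carry $h$, $h$ and $\bar h$, and
\[
\xi_1=\tau_1-\tau_3-\tau_4-\tau_5\:,\qquad\xi_2=\tau_2+2\tau_3+\tau_4-\tau_6\:.
\]
Use $\xi_1$ and $\xi_2$ as variables in place of $\tau_1$ and $\tau_6$, and set them to zero everywhere except in $\e^{-\Xi}$. This changes the domain of the other four variables by a volume $O(T^3\Xi)$, and it moves the arguments of $h$ by $O(\Xi)$. Also replace $h$ by $2a$ and $\kappa$ by $2/d$. By Eq.~\eqref{slow}, the total error is $O(r^3T^3/d^2)=O(\Delta)$.

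The integral of $\e^{-\Xi}$ over $\xi_1$ and $\xi_2$ is~4. With $u=\tau_2+2\tau_3+\tau_4+\tau_5$ and $v=\tau_4$, the field steps occur at the times $t-u$, $t-u-v$ and $t-2u-v$. At fixed $u$ and $v$, the variables $\tau_3$ and $\tau_5$ fill a triangle of area $(u-v)^2/4$. Hence
\begin{equation}\label{F3}
F_3=-\frac1{32}\cdot\frac{8}{d^2}\,\cE[2a]+O(\Delta)=-\frac{2}{d^2}\,\cE[a]+O(\Delta)\:.
\end{equation}

Insert Eqs.~\eqref{z2}, \eqref{z1}, \eqref{F1} and~\eqref{F3} into the definition of $h$, and then into Eq.~\eqref{ric}. This shows that $a$ satisfies Eq.~\eqref{amp} with an error $O(\Delta)$. On functions bounded by $Cr$, the right-hand side of Eq.~\eqref{amp} at time $t$ is Lipschitz with constant $C\mu$ in the supremum norm on $[0,t]$. Since $\mu T\le\Lambda$, Gronwall's inequality gives $|a-Z|\le C(\delta\mu Tr+r/d)$. Together with $z_1=a+O(\mu r)$ and $\delta T\ge1$, this yields
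\[
|z_1-Z|\le C\delta\mu Tr\qquad\text{on }[0,t_*]\:.
\]
For large $d$, it follows that $|z_1(t_*)|<2\Lambda r$. Hence $t_*=T$.
\end{proof}

The first of the three sequences in $F_1$ would by itself give the threshold $2-2/d$, which is the degree-based prediction to this order. The second cancels it exactly, and the third moves the threshold above~2.

\section{Conclusion}
We have proved an amplitude equation for noiseless Kuramoto oscillators with pairwise coupling on a sparse ER graph and global triadic coupling. Sparseness corrects the Ott--Antonsen description in two ways, both of which persist as $N\to\infty$ at fixed degree. Two uses of an edge shift the threshold and the unstable branch by $4/(3d)$. Three uses produce an echo, which reverses the growth of coherence at couplings up to almost $d^{-2/3}$ above~2. The observations of Ref.~\cite{Sha} thus have a quantitative counterpart that is an effect of finite degree.

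The constants in the theorem are not explicit, so the value $K_c\approx2.07$ at $d=20$ is an extrapolation. The initial coherence must also be much larger than the sampling fluctuations, and we do not treat the distribution of transition points in small systems. Finally, our results concern times shorter than $d$. At times of order $d$, neighbours with nearly equal frequencies lock and the expansion loses its small parameter. We therefore do not claim that Eq.~\eqref{Kc} is the threshold at infinite time, or that the collapse in Corollary~\ref{collapse} is permanent. Both questions remain open.

\end{document}
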